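\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\das}{\dashrightarrow}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\inwhich}[1]{\begin{center}{\em In Which}\\[2mm]
  \parbox{3in}{\small #1}\end{center}\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\begin{center}
{\large\bf CROSS RATIOS AND THE FIBERED POWER THEOREM}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\setcounter{section}{-1}
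\section{INTRODUCTION}
\inwhich{An Old Theorem Is Recalled, and Most of Its Luggage Is Left Behind.}

\noindent
All varieties are complex and irreducible.

\subsection{Statement}
This note gives a short proof of the following theorem of Abramovich
\cite[Theorem 0.1]{A}.

\begin{thm}[Fibered power theorem]\label{main}
Let $f:X\to B$ be a smooth projective morphism of varieties whose fibers are
varieties of general type of dimension $d>0$, and let $m_n:X^n_B\das W_n$ be
the $n$-pointed birational moduli map. For every sufficiently large $n$, the
variety $W_n$ has positive dimension and is of general type. In particular,
$X^n_B$ dominates a positive dimensional variety of general type.
\end{thm}

The map $m_n$ is defined in \S\ref{defs} and constructed in \S\ref{cross}.
The case of maximal variation, which is an intermediate step in \cite{A},
comes out here as a consequence.

\begin{cor}\label{maxvar}
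If moreover $\Var(X/B)=\dim B$, then $X^n_B$ is of general type for every
sufficiently large $n$.
\end{cor}

\subsection{Main ingredients}
The one substantial result we use, besides resolution of singularities, is
Viehweg's weak positivity theorem \cite{V1}. It holds for every fibration, and
by itself it gives no strict positivity. We apply it to the forgetful map
$W_n\to W_j$ between {\em smooth} models, where all conditions imposed by
singularities are already built into the direct image $\cE$ of the relative
pluricanonical sheaf.

We never compute $\cE$. What we know is that permutations of the forgotten
points act on it, since pluricanonical forms are birationally invariant. Let
$r$ be the relevant plurigenus of the fibers of $f$, and divide the forgotten
points into blocks of $r$. The forms alternating in each block make up a
direct summand of $\cE$ of rank one, generically spanned by a product of
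determinants. Being a summand, it is weakly positive. Exchanging two points
between blocks gives another copy of the same sheaf inside $\cE$, and the
quotient of the two generators is a cross ratio. So the relative canonical
class is at least as positive as a sum of pencils of cross ratios, whose number
grows linearly with $n$. The cross ratios generate the function field of $W_n$,
and averaging over all orderings of the points shows that $K_{W_n}$ is big.

\subsection{Background and earlier proofs}
The theorem was conjectured by Caporaso, Harris and Mazur \cite{CHM}, who proved
it for curves. Together with Lang's conjecture it yields uniformity statements
for rational points; see \cite{CHM} and \cite{AV}. Hassett \cite{H} proved it
for surfaces, and Abramovich \cite{A} in general.

The proof in \cite{A} has three stages. It reduces to maximal variation, using
quotients by automorphism groups, the finiteness theorems of Kobayashi--Ochiai
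and Maehara, and additivity of the Kodaira dimension. It obtains sections from
Koll\'ar's bigness theorem \cite{K1}, which itself rests on weak positivity.
And it controls the singularities of fibered powers, using de Jong's
alterations and ramification ideals. The third stage can now be shortened by
quoting the weak semistable reduction theorem of Abramovich and Karu \cite{AK}.
One can also work with stable families and the positivity theorem of Kov\'acs
and Patakfalvi \cite{KP}, as Ascher and Turchet \cite{AT} do in their extension
to pairs. The argument below needs none of the three stages, and it uses no
result of \cite{A} or \cite{K1} to prove Theorem \ref{main}.

\subsection{Credits}
Reading a determinant as a pluricanonical form on a fibered power is Viehweg's
idea \cite{V1}, and so is Lemma \ref{flat}. The same determinants are central
in Berman's work \cite{Be}. Extracting strict positivity from semipositivity by
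means of projective invariants of the fibers goes back to Viehweg \cite{V2} and
Koll\'ar \cite{K2}, who use Hilbert points where we use finite sets of points.
The description of birational moduli by pluricanonical images modulo $PGL$
follows \cite[2.4]{K1} and \cite[\S3.1]{A}. The invariant theory in Proposition
\ref{separate} is classical; see \cite{DO}. Averaging divisors over forgetful
maps is familiar from Logan's work on pointed curves \cite{Lo}. The step I have
not seen elsewhere is Proposition \ref{eigen}, with its application to cross
ratios, in which a symmetry takes the place of semistable reduction.

\section{PRELIMINARIES}
\inwhich{Words Are Given Their Meanings, and Two Things Are Borrowed from
Viehweg.}

\subsection{Definitions}\label{defs}
A {\bf fibration} is a surjective morphism of smooth projective varieties with
connected fibers.

For $\QQ$-divisor classes on a smooth projective variety, we write
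$D\succeq D'$ if $D-D'$ is pseudo-effective. This relation is preserved by
pullback along surjective morphisms and by pushforward along birational
morphisms. If $H$ is big, then every $D\succeq H$ is big, and every $D$
satisfies $D+cH\succeq0$ for large $c$. See \cite[\S2.2]{La}.

Two points $P=(P_1,\dots,P_n)\in X_b^n$ and $P'=(P'_1,\dots,P'_n)\in X_{b'}^n$
are {\bf equivalent} if some birational map $X_b\das X_{b'}$ is a local
isomorphism at each $P_i$ and takes it to $P'_i$. The {\bf $n$-pointed
birational moduli map} is a dominant rational map $m_n:X^n_B\das W_n$ such that,
for $P,P'$ in some dense open set, $m_n(P)=m_n(P')$ exactly when $P$ and $P'$
are equivalent. In characteristic zero, two dominant maps with the same fibers
on a dense open set differ by a birational map of their targets. So this
property, which is the one in \cite[\S3.1]{A}, determines $W_n$ birationally.

\subsection{Weak positivity}

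\begin{thm}[{Viehweg \cite[Theorem III]{V1}}]\label{wp}
Let $g:V\to T$ be a fibration, let $\ell>0$, and put
$\cE=g_*\omega_{V/T}^{\ell}$. For every ample divisor $H$ on $T$ and every
integer $\alpha>0$ there is an integer $\beta>0$ such that
$(\Sym^{\alpha\beta}\cE)^{**}\otimes\cO_T(\beta H)$ is generated by global
sections at the generic point of $T$.
\end{thm}

We need only the following consequence.

\begin{cor}\label{summand}
If $\cL$ is a direct summand of $\cE$ of rank one and $\cL^{**}=\cO_T(D)$, then
$D\succeq0$.
\end{cor}

\pf The line bundle $\cO_T(\alpha\beta D+\beta H)$ is a direct summand of the
sheaf in the theorem, so it has a nonzero section. Thus $D+H/\alpha\succeq 0$
for every $\alpha$. \qed

\medskip
The next lemma lets us disregard subsets of codimension two in the base.

\begin{lem}[{Viehweg \cite[Lemma 7.3]{V1}}]\label{flat}
Given a fibration $g:V\to T$, there are a fibration $g':V'\to T'$ and birational
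morphisms $\rho:V'\to V$ and $\tau:T'\to T$, with $g\rho=\tau g'$, such that
$\rho$ contracts every prime divisor $E\subset V'$ with $\codim g'(E)\ge2$.
\end{lem}

\pf Let $T'$ be a smooth projective model resolving the rational map from $T$
to the Hilbert scheme of $V$. The main component $V_1$ of $V\times_TT'$ is then
flat over $T'$. Let $V'$ be a resolution of $V_1$. By flatness, the preimage of
$g'(E)$ in $V_1$ has codimension at least two. So $E$ is contracted already in
$V_1$. \qed

\section{CROSS RATIOS}\label{cross}
\inwhich{Sufficiently Many Points Turn Out to Remember the Variety They Came
From.}

\subsection{Pluricanonical images}
Fix an {\em even} integer $\ell>0$ such that the $\ell$-canonical map of the
generic fiber of $f$ is birational onto its image. We are free to replace $B$
by a dense open subset. Spreading out from the generic fiber, we may therefore
assume that $B$ is smooth and that the following hold.
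\begin{enumerate}
\item[(a)] There are sections $s_1,\dots,s_r$ of $\omega_{X/B}^\ell$ which
restrict to a basis of $H^0(X_b,\omega_{X_b}^\ell)$ for every $b$. We write
$\phi=(s_1:\dots:s_r):X\das\PP^{r-1}$, and $Y_b$ for the closure of the image
of $X_b$.
\item[(b)] There is an open set $X^\circ\subset X$, meeting every fiber, on
which $\phi$ is regular and embeds each $X_b^\circ$ as an open subset of $Y_b$.
\item[(c)] There is an integer $e$ such that each $Y_b$ is the common zero
locus of the forms of degree $e$ vanishing on it, and the space of these forms
has dimension independent of $b$.
\end{enumerate}
Note that $r\ge2$, since $d>0$. Put $a=\max\bigl\{3r,\binom{r-1+e}{e}\bigr\}$.
For $n\ge a$, let $U_n\subset (X^\circ)^n_B$ be the set of points $P$, lying
over $b$ say, such that
\begin{enumerate}
\item[(i)] any $r$ of the points $\phi(P_i)$ are linearly independent, and
\item[(ii)] every form of degree $e$ vanishing at all the $\phi(P_i)$ vanishes
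on $Y_b$.
\end{enumerate}
Both conditions are open; for (ii) this uses the constant dimension in (c).
Both hold at a general point of each $X_b^n$, because $Y_b$ is irreducible and
spans $\PP^{r-1}$, and $n$ is at least the dimension of the space of forms of
degree $e$. So $U_n$ is a dense open set. By (c) and (ii), for $P\in U_n$,
\begin{equation}\label{remember}
Y_b\text{ is the common zero locus of the forms of degree $e$ through }
\phi(P_1),\dots,\phi(P_n).
\end{equation}

\subsection{The function field of $W_n$}
Represent the points $\phi(P_i)$ by vectors $x_i\in\CC^r$. For an ordered
$r$-tuple $S$ of indices, let $[S]$ be the determinant of the vectors $x_i$,
$i\in S$. A {\bf pattern} is an ordered $2r$-tuple of distinct indices from
$\{1,\dots,n\}$. We write it as $I=(A,i;A',i')$, where $A$ and $A'$ have length
$r-1$. Its {\bf cross ratio} is
\[
u_I=\frac{[A,i']\,[A',i]}{[A,i]\,[A',i']}.
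\]
This does not depend on the choice of the vectors, and it is a nowhere
vanishing regular function on $U_n$.

\begin{prp}\label{separate}
Let $n\ge a$, and let $P,P'\in U_n$ lie over $b,b'$. The following conditions
are the same:
\begin{enumerate}
\item $P$ and $P'$ are equivalent;
\item some $h\in PGL_r$ takes $\phi(P_i)$ to $\phi(P_i')$ for all $i$;
\item $u_I(P)=u_I(P')$ for all patterns $I$.
\end{enumerate}
\end{prp}

\pf A birational map $X_b\das X_{b'}$ induces an isomorphism on
$\ell$-canonical forms, so (1) implies (2). Given (2), we have $hY_b=Y_{b'}$ by
\eqref{remember}, and by (b) the map $\phi^{-1}h\phi$ is as required in (1).
Clearly (2) implies (3).

Assume (3). Choose vectors $x_i$ and $x_i'$ for $P$ and $P'$. For an $r$-element
set $S$, put $\theta(S)=[S]_{x'}/[S]_x$, which does not depend on an ordering of
$S$. Fix $i\ne i'$, and consider the quotient $\theta(A,i)/\theta(A,i')$ for
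$(r-1)$-element sets $A$ avoiding $i$ and $i'$. By (3) it has the same value on
two disjoint sets. Since $n\ge3r$, any two such sets are disjoint from a third,
so the quotient is a number $t_{ii'}$ independent of $A$. Taking $A$ to avoid
three given indices, we get $t_{ii'}t_{i'i''}=t_{ii''}$. Hence
$t_{ii'}=t_i/t_{i'}$ for suitable nonzero numbers $t_i$.

Replace each $x'_i$ by $x'_i/t_i$. Now $\theta(S)$ is unchanged when one element
of $S$ is exchanged for another, so $\theta$ is constant. By Cramer's rule, each
$x_i$ has the same coordinates in the basis $x_1,\dots,x_r$ as $x'_i$ has in the
basis $x'_1,\dots,x'_r$. This gives (2). \qed

\medskip
Thus for $n\ge a$ the moduli map $m_n$ exists, and {\em $\CC(W_n)$ is the
subfield of $\CC(X^n_B)$ generated by the cross ratios}. It follows that the
symmetric group $S_n$ acts birationally on $W_n$. It also follows that each
ordered $j$-tuple $J$ of distinct indices, with $a\le j<n$, gives a dominant
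forgetful map $p_J:W_n\das W_j$.

By induction on $n$, fix smooth projective models $W_n$ on which all the maps
$u_I:W_n\to\PP^1$ and $p_J:W_n\to W_j$ are morphisms. We do not ask that $S_n$
act regularly. Define the divisor classes
\[
H_I=u_I^*\cO(1),\qquad
\Hbar_n=\text{the average of the $H_I$ over all patterns $I$}.
\]
The morphism $(u_I)_I:W_n\to\prod_I\PP^1$ is birational onto its image, so
{\em $\Hbar_n$ is big}.

\subsection{Forgetting points}

\begin{lem}\label{fiber}
Let $a\le j<n$ and $J=(1,\dots,j)$. For general $P\in U_j$, lying over $b$, the
map $Q\mapsto m_n(P,Q)$ is a birational map from $X_b^{n-j}$ to the fiber of
$p_J$ over $m_j(P)$. In particular $p_J$ is a fibration.
\end{lem}

\pf We may check this on any birational models. By (i), there is a unique
$h_P\in PGL_r$ taking $\phi(P_1),\dots,\phi(P_{r+1})$ to the standard projective
frame. By Proposition \ref{separate}, we may realize $W_j$ and $W_n$ as the
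closures of the images of the maps
\[
m_j(P)=w=\bigl(h_P\phi(P_i)\bigr)_i\in(\PP^{r-1})^j,\qquad
m_n(P,Q)=\bigl(w,(h_P\phi(Q_i))_i\bigr)\in(\PP^{r-1})^n.
\]
By \eqref{remember}, the variety $h_PY_b$ depends only on $w$; call it $Y_w$.
So all the points $m_n(P,Q)$ above $w$ lie in $\{w\}\times Y_w^{n-j}$. For
general $w$ these points are dense in the fiber, because $m_n$ is dominant.
Finally, for fixed $P$, the map $Q\mapsto m_n(P,Q)$ is birational onto
$\{w\}\times Y_w^{n-j}$ by (b). \qed

\section{ALTERNATING FORMS}
\inwhich{A Sheaf Nobody Has Computed Is Found to Have a Useful Summand.}

\subsection{Eigenforms}

\begin{prp}\label{eigen}
Let $g:V\to T$ be a fibration, and let $\Gamma$ be a finite group of birational
self-maps of $V$ over $T$. Let $\chi:\Gamma_0\to\{\pm1\}$ be a character of a
subgroup $\Gamma_0\subset\Gamma$. Assume that, for a general fiber $F$, the
$\chi$-eigenspace of $\Gamma_0$ in $H^0(F,\omega_F^\ell)$ is a line
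$\CC\delta_F$. Let $\gamma_0,\dots,\gamma_q\in\Gamma$, and let
$\psi:V\to\PP^q$ be a morphism which is given on a general fiber by
$(\gamma_0^*\delta_F:\dots:\gamma_q^*\delta_F)$. Then
\[
\ell K_V\succeq \ell g^*K_T+\psi^*\cO(1).
\]
\end{prp}

\pf Take $g':V'\to T'$, $\rho$ and $\tau$ as in Lemma \ref{flat}, and put
$\cE=g'_*\omega^\ell_{V'/T'}$. The general fibers of $g'$ are birational to
those of $g$, so the hypotheses hold also for $g'$ and $\psi\rho$.

Let $O\subset T'$ be open. An element $\gamma\in\Gamma$ is a birational self-map
over $O$ of the smooth variety $g'^{-1}(O)$, which is proper over $O$. It is
therefore defined in codimension one, and it pulls regular pluricanonical forms
back to regular ones. So $\gamma^*$ is an $\cO_{T'}$-linear automorphism of
$g'_*\omega_{V'}^\ell$, and hence of its twist $\cE$. The image $\cL$ of the
projector
\[
\frac1{|\Gamma_0|}\sum_{\gamma\in\Gamma_0}\chi(\gamma)\,\gamma^*
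\]
is a direct summand of $\cE$. By generic base change, its fiber at a general
point is $\CC\delta_F$, so it has rank one. Write $\cL^{**}=\cO_{T'}(D)$. By
Corollary \ref{summand}, $D\succeq0$.

Being torsion free, $\cL$ equals $\cO_{T'}(D)$ on an open set $T^\circ$ whose
complement has codimension at least two. Over $g'^{-1}(T^\circ)$, the
homomorphisms $\gamma_i^*:\cL\to\cE$ correspond to sections $\sigma_i$ of
$\omega^\ell_{V'/T'}(-g'^*D)$. On a general fiber these are the forms
$\gamma_i^*\delta_F$, up to a common scalar. Let $z_0,\dots,z_q$ be the pullbacks
by $\psi\rho$ of the coordinates of $\PP^q$. They have no common zero, and
$z_i/z_0=\sigma_i/\sigma_0$. So the quotients $\sigma_i/z_i$ glue to a nonzero
regular section, over $g'^{-1}(T^\circ)$, of the line bundle with class
\[
\ell K_{V'}-g'^*(\ell K_{T'}+D)-\rho^*\psi^*\cO(1).
\]
Any pole of this section on $V'$ lies over $T'\setminus T^\circ$, and is
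therefore contracted by $\rho$. Thus the pushforward of this class to $V$ is
effective. Since $D\succeq0$ and $K_{T'}\succeq\tau^*K_T$, we obtain
\[
\ell K_V-\psi^*\cO(1)\ \succeq\ \rho_*g'^*(\ell K_{T'}+D)\ \succeq\
\rho_*g'^*\tau^*(\ell K_T)\ =\ \ell g^*K_T. \qed
\]

\subsection{Products of determinants}

\begin{prp}\label{key}
Let $n=j+2rk$, with $j\ge a$ and $k\ge1$. Divide $\{1,\dots,n\}$ into an ordered
$j$-tuple $J$ and patterns $I_1,\dots,I_k$. Then
\[
\ell K_{W_n}\succeq \ell\,p_J^*K_{W_j}+H_{I_1}+\dots+H_{I_k}.
\]
\end{prp}

\pf After renumbering, we may assume that $J=(1,\dots,j)$. We apply Proposition
\ref{eigen} to $p_J$, taking for $\Gamma$ the group of permutations of the other
$2rk$ indices. By Lemma \ref{fiber}, a general fiber $F$ is
$\Gamma$-equivariantly birational to $X_b^{2rk}$. Hence
\[
H^0(F,\omega_F^\ell)=R^{\otimes 2rk},\qquad\text{where }
R=H^0(X_b,\omega_{X_b}^\ell),\quad \dim R=r.
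\]
As $\ell$ is even, $\Gamma$ acts by permuting the tensor factors, without signs.

Each pattern $I_\nu=(A_\nu,i_\nu;A'_\nu,i'_\nu)$ consists of two blocks of $r$
indices. Let $\Gamma_0\cong(S_r)^{2k}$ be the subgroup preserving each block,
and let $\chi$ be the sign. The $\chi$-eigenspace is
$(\bigwedge^rR)^{\otimes2k}$, which is a line. It is spanned by
\[
\delta_F=\prod_{\nu=1}^k\,[A_\nu,i_\nu]\,[A'_\nu,i'_\nu],
\]
where $[S]$ now denotes the form $\det\bigl(s_\mu(P_i)\bigr)_{1\le\mu\le r,\
i\in S}$.

For $\Sigma\subset\{1,\dots,k\}$, let $\gamma_\Sigma\in\Gamma$ be the product of
the transpositions $(i_\nu\ i'_\nu)$ with $\nu\in\Sigma$. By the definition of
the cross ratio,
\[
\gamma_\Sigma^*\delta_F/\delta_F=\prod_{\nu\in\Sigma}u_{I_\nu}|_F .
\]
So the $2^k$ forms $\gamma_\Sigma^*\delta_F$ define the restriction to $F$ of
the morphism
\[
\psi:W_n\xrightarrow{\ (u_{I_1},\dots,u_{I_k})\ }(\PP^1)^k
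\xrightarrow{\ \text{Segre}\ }\PP^{2^k-1}.
\]
Since $\psi^*\cO(1)=H_{I_1}+\dots+H_{I_k}$, Proposition \ref{eigen} gives the
inequality. \qed

\section{PROOF OF THE THEOREM}
\inwhich{The Points Take Turns, and Everything Comes Out Big.}

\subsection{Averaging}
The classes $\Hbar_j$ are big, so there is an integer $c\ge0$ such that
\[
\ell K_{W_j}+c\,\Hbar_j\succeq0
\qquad\text{for each of the $2r$ values } a\le j<a+2r.
\]
Let $n\ge a+2r(c+1)$, and write $n=j+2rk$ with $j$ in this range. Then $k>c$.

Cut any ordering of $\{1,\dots,n\}$ into consecutive pieces
$J,I_1,\dots,I_k$ of lengths $j,2r,\dots,2r$. Proposition \ref{key} and the
choice of $c$ give
\[
\ell K_{W_n}\succeq H_{I_1}+\dots+H_{I_k}-c\,p_J^*\Hbar_j .
\]
Here $p_J^*\Hbar_j$ is the average of the $H_I$ over the patterns with entries
in $J$. Now average the inequality over all $n!$ orderings. Since $S_n$ is
transitive on patterns, each $H_{I_\nu}$ averages to $\Hbar_n$, and so does
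$p_J^*\Hbar_j$. Therefore
\[
\ell K_{W_n}\succeq (k-c)\,\Hbar_n .
\]
The right side is big, so $W_n$ is of general type. By Lemma \ref{fiber},
$\dim W_n\ge(n-j)d>0$. This proves Theorem \ref{main}. \qed

\subsection{Maximal variation}
We deduce Corollary \ref{maxvar}. The condition $\Var(X/B)=\dim B$ means that,
after shrinking $B$, each fiber is birational to only finitely many others (see
\cite[\S2]{K1}). A variety of general type has only finitely many birational
automorphisms \cite{M}. So the equivalence classes in $U_n$ are finite, and
$m_n$ is generically finite. Pluricanonical forms on $W_n$ then pull back to
show that $X^n_B$ is of general type whenever $W_n$ is. \qed

\end{document}
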